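\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Ps}{\mathcal{P}^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The Monotone Cumulant Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the existence and uniqueness theorem for monotone cumulants to all probability measures on the real line, with no assumption on moments. The sequence of cumulants is replaced by a meromorphic function on the upper half-plane, which is characterized by four axioms. This function determines the measure, linearizes monotone convolution powers, and has the monotone cumulants as its asymptotic coefficients whenever they exist. We find exactly the measures at which it is weakly continuous. As an application we prove a Marcinkiewicz theorem: if the monotone cumulants satisfy $|r_n|^{1/n}\to0$, then $r_n=0$ for all $n\geq3$.
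\end{abstract}

keywords: Monotone convolution; cumulants; Abel's equation; Marcinkiewicz theorem

\section{Introduction}
Monotone convolution $\rhd$ is not commutative, so no invariant that determines a measure can be additive for it. Hasebe and Saigo \cite{HS} found the substitute. For measures with finite moments of all orders there is exactly one sequence of functionals $r_n$ such that $r_n(\mu^{\rhd N})=Nr_n(\mu)$, $r_n$ is homogeneous of degree $n$ under dilations, and the $n$-th moment is $r_n$ plus a polynomial in $r_1,\dots,r_{n-1}$. These are the monotone cumulants. They have been extended to several variables \cite{HS2}, to operator-valued expectations \cite{HS3} and to general notions of independence \cite{HL,MS}, and their relations to other cumulants have been worked out in \cite{AHLV,CEPP}.

All of these results concern moments. Classical, free and Boolean cumulants are also the coefficients of analytic transforms which exist for every probability measure. In monotone probability this role is played by the generator of a convolution semigroup \cite{Mur,Has10}, which exists only for infinitely divisible measures. Summing the cumulant series does not help, since it diverges already for the symmetric Bernoulli law.

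In this paper we remove the moment hypothesis from the theorem of Hasebe and Saigo, for one scalar-valued variable. Let $F$ be the reciprocal Cauchy transform of an arbitrary probability measure $\mu\ne\delta_0$, and $F^n$ its $n$-th iterate. The transform that we study is
\begin{equation}\label{formula}
R_\mu(z)=\lim_{n\to\infty}\frac{F^n(z)-F^{n+1}(z)}{(F^n)'(z)},\qquad \im z>0 .
\end{equation}
In Section \ref{sec:gen} we give four axioms for a cumulant transform and prove that they have at most one solution. In Sections \ref{sec:exist} and \ref{sec:cont} we show that \eqref{formula} is a solution, which gives the main theorem (Theorem \ref{main}). We also determine where $R_\mu$ depends continuously on $\mu$. In Section \ref{sec:mom} we show that $R_\mu$ determines $\mu$, that it is the negative of the generator if $\mu$ is infinitely divisible, and that $R_\mu(z)=\sum_{k\le n}r_kz^{1-k}+o(|z|^{1-n})$ if $\mu$ has $n$ moments.

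Section \ref{sec:marc} contains an application to the cumulants themselves. By Marcinkiewicz's theorem \cite{Mar}, a law with only finitely many nonzero classical cumulants is Gaussian. The free analogue is false \cite{BV95}. We prove the monotone analogue in a stronger form: if the cumulant series has only one singular point, then it is $r_1+r_2/(z-x_0)$. An example shows that two singular points do not force even infinite divisibility.

The function \eqref{formula} comes from iteration theory. It equals $-1/h'$, where $h$ is the solution of Abel's equation $h\circ F=h+1$ constructed by Pommerenke \cite{Pom} and by Baker and Pommerenke \cite{BP}. For maps holomorphic at the fixed point, $1/h'$ is the classical iterative logarithm \cite{Ec}. Uniqueness of $h$ for one fixed map, and its use in embedding the map in a flow, are studied in \cite{CDP,CDG1,CDG2}. Our concern is the dependence on $\mu$. To our knowledge the axiomatic characterization, the continuity theorem, the expansion under minimal moment assumptions and the Marcinkiewicz theorem are new.

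\section{Monotone convolution and iteration}\label{sec:pre}
Let $\Cp$ be the upper half-plane and $\Ch$ the Riemann sphere. A \emph{Pick function} is a holomorphic map $\Cp\to\Cp\cup\R$. It is either a real constant or a self-map of $\Cp$. For a probability measure $\mu$ on $\R$ put
\[
G_\mu(z)=\int\frac{\mu(dx)}{z-x},\qquad F_\mu=1/G_\mu,\qquad E_\mu(z)=F_\mu(z)-z .
\]
Monotone convolution is defined by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. The map $\mu\mapsto E_\mu$ is a bijection onto the Pick functions with $E(iy)=o(y)$ as $y\to\infty$. Such functions satisfy $E(z)=o(|z|)$ as $z\to\infty$ nontangentially. Weak convergence of probability measures is equivalent to locally uniform convergence of $E_\mu$. See \cite{BV93,FHS,Has} for these facts. We write $\Ps$ for the set of probability measures other than $\delta_0$. For $\mu\in\Ps$ the function $E_\mu$ has no zeros.

We use the following two theorems.

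\begin{thm}[\cite{BeP,Mur,Bel}; see also \cite{AW}]\label{LK}
Let $A$ be a Pick function with $A(iy)=o(y)$. The equation $\partial_tF_t=A(F_t)$, $F_0=\id$, has a solution on $\Cp$ for all $t\ge0$, and $F_t=F_{\nu_t}$ for a weakly continuous $\rhd$-convolution semigroup $(\nu_t)$. The $\rhd$-infinitely divisible measures are exactly the measures $\nu_1$ obtained in this way.
\end{thm}

We call $A$ a generator of $\nu_1$. Since $\im F_t$ is nondecreasing in $t$, we have $\nu_1=\delta_0$ only when $A=0$.

\begin{thm}[\cite{Pom,BP}]\label{PBP}
Let $\mu\in\Ps$, $F=F_\mu$ and $z_n=x_n+iy_n=F^n(i)$. The limit
\[
b=b(\mu)=\lim_{n\to\infty}(z_{n+1}-z_n)/y_n
\]
exists and is real. The functions
\[
g_n=\frac{F^n-x_n}{y_n},\qquad h_n=\frac{F^n-z_n}{z_{n+1}-z_n}
\]
converge locally uniformly on $\Cp$ to functions $g$ and $h$, and
\[
h\circ F=h+1,\qquad g=i+bh .
\]
\end{thm}

If $b\neq0$, then $g$ is a self-map of $\Cp$ with $g\circ F=g+b$. The cases $b=0$ and $b\ne0$ are called zero and positive hyperbolic step. For instance, $b=0$ for symmetric measures, whose orbit $(z_n)$ lies on the imaginary axis, and $b(\delta_a)=-a$.

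Let $d$ be the distance of the metric $|dz|/\im z$, and $B(z,\rho)$ the corresponding open disc. It is a Euclidean disc, and $B(z,1)\supset\{|\zeta-z|<\frac12\im z\}$. By the Schwarz--Pick lemma, a Pick function $E$ satisfies
\begin{equation}\label{SP}
|E'(z)|\le\frac{\im E(z)}{\im z},\qquad |E(w)|\le e^{d(z,w)}|E(z)| .
\end{equation}

Finally we recall the definition of the monotone cumulants. If $\mu$ has moments $m_1,\dots,m_n$, then $r_1,\dots,r_n$ are the unique numbers for which the solution of
\begin{equation}\label{ODE}
m_j'(t)=\sum_{k=1}^jk\,r_{j-k+1}m_{k-1}(t),\qquad m_0(t)=1,\quad m_j(0)=0\quad(j\geq 1)
\end{equation}
has $m_j(1)=m_j$ for $j\le n$ \cite[Section 4]{HS}. Thus $r_1$ is the mean and $r_2$ the variance. If $P(z)=\sum_k r_kz^{1-k}$ is a finite or convergent sum and $\varphi_t$ is the flow of the vector field $-P$ near $\infty$, then
\begin{equation}\label{flow}
\frac1{\varphi_t(z)}=\sum_{j\ge0}\frac{m_j(t)}{z^{j+1}} .
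\end{equation}
Indeed, \eqref{ODE} is the equation $\partial_t(1/\varphi_t)=-P\,\partial_z(1/\varphi_t)$ written in coefficients.

\section{Generalized cumulant transforms}\label{sec:gen}
We first define a regularization. The map $\kappa(w)=(1+iw)/(1-iw)$ sends $\Cp$ onto the unit disc. For a probability measure $\mu$ and $u\in\Cp$, define $\mu^{(u)}\in\Ps$ by
\begin{equation}\label{reg}
E_{\mu^{(u)}}(z)=\frac{E_\mu(z+u)+u}{1-uE_\mu(z+u)},\quad\text{that is,}\quad
\kappa(E_{\mu^{(u)}}(z))=\kappa(u)\,\kappa(E_\mu(z+u)).
\end{equation}
The second form shows that this function takes its values in a compact subset of $\Cp$, so $\mu^{(u)}$ exists. For $u=i\eps$ the operation is a half-plane version of the dilation $f(z)\mapsto rf(rz)$ of bounded functions on the disc. We have $\mu^{(u)}\to\mu$ weakly as $u\to0$, and $\mu^{(i)}$ is the standard Cauchy law for every $\mu$.

\begin{defi}
Fix $z\in\Cp$. A \emph{generalized cumulant transform at $z$} is a map $K:\Ps\to\Ch\setminus\{0\}$ with the following properties.
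\begin{itemize}
\item[(T1)] Extensivity: $K(\mu\rhd\mu)=2K(\mu)$.
\item[(T2)] Normalization: $K(\mu)/(z-F_\mu(z))\to1$ as $\mu\to\delta_0$ weakly.
\item[(T3)] Analyticity: if $\mu_u\in\Ps$ depends on a parameter $u$ in a plane domain, and $u\mapsto F_{\mu_u}(\zeta)$ is holomorphic for each $\zeta\in\Cp$, then $u\mapsto1/K(\mu_u)$ is holomorphic.
\item[(T4)] Regularity: $K(\mu^{(i\eps)})\to K(\mu)$ as $\eps\downarrow0$.
\end{itemize}
\end{defi}

In (T1) we have $\mu\rhd\mu\in\Ps$, because $h\circ F^2=h+2$. Axiom (T2) corresponds to the fact that the linear part of $r_n$ is $m_n$, and (T3) replaces polynomial dependence on the moments. We shall see in Remark \ref{sharp} that (T4) can neither be omitted nor be strengthened to weak continuity.

\begin{lem}\label{onID}
If $K$ satisfies {\rm(T1)} and {\rm(T2)}, and $\nu\in\Ps$ is infinitely divisible with generator $A$, then $K(\nu)=-A(z)$.
\end{lem}
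\begin{proof}
For $t=2^{-k}$ we have $\nu_t\in\Ps$, and $\nu_t\to\delta_0$ as $k\to\infty$. Hence
\[
K(\nu)=t^{-1}K(\nu_t)=t^{-1}(z-F_{\nu_t}(z))(1+o(1))\to-A(z).\qedhere
\]
\end{proof}

Next we show that the Cauchy law is, in a suitable sense, an interior point of the set of infinitely divisible laws.

\begin{lem}\label{cauchy}
There is $\eta>0$ with the following property. If $E_\nu$ extends holomorphically to $\{\im\zeta>-\frac12\}$ and $|E_\nu-i|\le\eta$ there, then $\nu$ is infinitely divisible.
\end{lem}
\begin{proof}
Write $E=E_\nu$ and $F=F_\nu$, and let $\eta$ be small. On $\Cp$, Cauchy's estimates give $E'(\zeta)=O(\eta(1+\im\zeta)^{-1})$ and $E''(\zeta)=O(\eta(1+\im\zeta)^{-2})$, with absolute constants. Therefore
\begin{equation}\label{q}
q(\zeta):=\frac{F'(\zeta)E(\zeta)}{E(F(\zeta))}=\frac{F'(\zeta)}{\int_0^1F'(\zeta+tE(\zeta))\,dt}
\end{equation}
is $1+O(\eta(1+\im\zeta)^{-2})$. Since $\im F^k(\zeta)\ge\im\zeta+k/2$, the product
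\[
\omega=E^{-1}\prod_{k\ge0}q\circ F^k
\]
converges. It satisfies $(\omega\circ F)F'=\omega$ and $\omega(\zeta)E(\zeta)=1+O(\eta(1+\im\zeta)^{-1})$.

Let $H$ be a primitive of $\omega$. The function $H\circ F-H$ has derivative zero. It equals $\int_0^1\omega(\zeta+tE(\zeta))E(\zeta)\,dt$, which tends to $1$ as $\im\zeta\to\infty$. Thus $H\circ F=H+1$. Also $H$ is injective, because $\re(i\omega)>0$ on the convex set $\Cp$. Finally $A=1/\omega=i+O(\eta)$ is a bounded Pick function, and its flow satisfies $H\circ F_t=H+t$. Hence $F=F_1$, and Theorem \ref{LK} applies.
\end{proof}

\begin{thm}\label{unique}
For each $z\in\Cp$ there is at most one generalized cumulant transform at $z$.
\end{thm}
\begin{proof}
Let $K$ and $K'$ be two of them, and let $\mu\in\Ps$. Since $\kappa(i)=0$, formula \eqref{reg} and Lemma \ref{cauchy} show that $\mu^{(u)}$ is infinitely divisible for all $u$ near $i$. For these $u$ we have $K(\mu^{(u)})=K'(\mu^{(u)})$ by Lemma \ref{onID}. By (T3) and the identity theorem, equality holds for all $u\in\Cp$. Now put $u=i\eps$ and use (T4).
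\end{proof}

\section{The monotone cumulant transform}\label{sec:exist}
Let $\mu\in\Ps$, and write $F=F_\mu$ and $E=E_\mu$. With $h$ as in Theorem \ref{PBP}, put
\[
\omega=\omega_\mu=h',\qquad \omega_n(z)=\frac{(F^n)'(z)}{E(F^n(z))}=\frac{h_n'(z)}{h_n(F(z))-h_n(z)} .
\]
The last expression shows that $\omega_n\to\omega$ locally uniformly. Abel's equation gives $\omega\not\equiv0$ and $(\omega\circ F)F'=\omega$.

\begin{defi}
The \emph{monotone cumulant transform} of $\mu\in\Ps$ is the meromorphic function $R_\mu=-1/\omega_\mu$ on $\Cp$. It is the limit \eqref{formula}.
\end{defi}

\begin{prop}\label{ext}
Let $N\ge1$, and let $D_\lambda$ denote dilation by $\lambda>0$. Then
\[
R_{\mu^{\rhd N}}=NR_\mu,\qquad R_{D_\lambda\mu}(z)=\lambda R_\mu(z/\lambda).
\]
In particular {\rm(T1)} holds.
\end{prop}
\begin{proof}
The function $\omega_n$ belonging to $F^N$ is $h_{Nn}'/(h_{Nn}\circ F^N-h_{Nn})$, which tends to $h'/N$. The second identity follows from \eqref{formula} and $F_{D_\lambda\mu}(z)=\lambda F(z/\lambda)$.
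\end{proof}

The remaining axioms need estimates which are uniform in $\mu$. Put $\sigma(z)=d(z,F(z))$. Then
\begin{equation}\label{step}
\sigma(F(z))\le\sigma(z),\qquad \sigma(z)\le\frac{|E(z)|}{\im z}\le e^{\sigma(z)}-1 .
\end{equation}
Univalence on hyperbolic discs along an orbit is a standard tool for Abel's equation \cite{Pom,CDP}, and the Schwarz--Pick lemma is applied to $E$ also in \cite{SH}. We need the following quantitative form.

\begin{lem}\label{koebe}
There are absolute constants $\delta\in(0,1)$ and $C>0$ such that, whenever $\sigma(z)\le\delta$, the function $h$ is injective on $B(z,1)$ and
\[
|\omega_n(z)E(z)-1|\le C\sigma(z)\le\tfrac12\qquad(n\ge0).
\]
\end{lem}
\begin{proof}
Let $\sigma(z)\le1/10$. For $\zeta\in B(z,1)$, \eqref{SP} and \eqref{step} give
\[
|E'(\zeta)|\le\frac{|E(\zeta)|}{\im\zeta}\le e^2\,\frac{|E(z)|}{\im z}\le e^2(e^{1/10}-1)<1 .
\]
So $\re F'>0$ on the convex set $B(z,1)$, and $F$ is injective there. Moreover $F$ maps $B(z,1)$ into $B(F(z),1)$, and $\sigma(F(z))\le1/10$. By induction every $F^n$ is injective on $B(z,1)$, and by Hurwitz's theorem so is $h$. Koebe's distortion theorem on $\{|\zeta-z|<\frac12\im z\}$ gives
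\[
\frac1{\omega_n(z)E(z)}=\frac{F^n(z+E(z))-F^n(z)}{(F^n)'(z)E(z)}=1+O\Big(\frac{|E(z)|}{\im z}\Big)
\]
with an absolute constant. The claim follows for $\delta$ small enough.
\end{proof}

Since $\omega(z)=\omega_m(z)\,E(F^m(z))\,\omega(F^m(z))$, the lemma yields
\begin{equation}\label{tail}
|\omega(z)-\omega_m(z)|\le C\sigma(F^m(z))\,|\omega_m(z)|\qquad\text{if }\sigma(F^m(z))\le\delta .
\end{equation}
The case $m=0$ shows that
\begin{equation}\label{first}
R_\mu(z)/(z-F_\mu(z))\to1\qquad\text{as }E_\mu(z)/\im z\to0 .
\end{equation}
This proves (T2). It also applies when $\mu$ is fixed and $z\to\infty$ nontangentially.

\begin{prop}\label{holo}
The map $\mu\mapsto R_\mu(z)$ satisfies {\rm(T3)}.
\end{prop}
\begin{proof}
We claim that for all $n$
\begin{equation}\label{bound}
|\omega_n(z)|\le2\max\Big\{\frac1{|E(z)|},\ \frac{e^{2\sigma(z)}}{\delta\im z}\Big\}.
\end{equation}
Let $m\le\infty$ be the first index with $\sigma(F^m(z))\le\delta$. For $n<m$, \eqref{step} gives $|E(F^n(z))|\geq\delta\im F^n(z)$. Together with $|(F^n)'(z)|\le\im F^n(z)/\im z$, this gives $|\omega_n(z)|\le1/(\delta\im z)$. If $m=0$, then $\omega_m(z)=1/E(z)$. If $1\le m<\infty$, then $\omega_m(z)=\omega_{m-1}(z)\,q(F^{m-1}(z))$ with $q$ as in \eqref{q}, and $|q(\zeta)|\le e^{2\sigma(\zeta)}$ by \eqref{SP}. For $n>m$ we have
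\[
|\omega_n(z)|=|\omega_m(z)|\,\big|E(F^m(z))\,\omega_{n-m}(F^m(z))\big|\le2|\omega_m(z)|
\]
by Lemma \ref{koebe}. This proves \eqref{bound}.

For a family as in (T3), $F_{\mu_u}(\zeta)$ is jointly holomorphic by Hartogs' theorem. So each $\omega_n(z)$ is holomorphic in $u$. These functions converge pointwise, and they are locally bounded in $u$ by \eqref{bound}. Vitali's theorem completes the proof.
\end{proof}

\section{Continuity of the transform}\label{sec:cont}
It remains to prove (T4). For zero hyperbolic step much more is true.

\begin{prop}\label{zero}
If $b(\mu)=0$ and $\mu_j\to\mu$ weakly in $\Ps$, then $\omega_{\mu_j}(z)\to\omega_\mu(z)$ for every $z\in\Cp$.
\end{prop}
\begin{proof}
Here $g\equiv i$, so $\sigma(F^m(z))=d(g_m(z),g_m(F(z)))\to0$. For fixed $m$, the quantities $\omega_m(z)$ and $\sigma(F^m(z))$ depend continuously on the measure. Applying \eqref{tail} to $\mu_j$ and to $\mu$, we obtain for large $m$
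\[
\limsup_j|\omega_{\mu_j}(z)-\omega_\mu(z)|\le2C\sigma(F^m(z))|\omega_m(z)| .
\]
The right side tends to $0$ as $m\to\infty$.
\end{proof}

For positive step, a small perturbation can resonate with the translation $w\mapsto w+b$. The next proposition computes the effect. Let $b=b(\mu)\ne0$ and $0\le\theta\le\frac12$, and put
\[
V(w)=i\big(1+\theta e^{2\pi iw/|b|}\big),\qquad u_\eps=\eps\,V\circ g,\qquad
E_\eps(\zeta)=\frac{E(\zeta+i\eps)+u_\eps(\zeta)}{1-u_\eps(\zeta)E(\zeta+i\eps)} .
\]
On $\Cp$ we have $|V-i|\le\frac12$, so $u_\eps$ takes its values in a compact subset of $\Cp$. As in \eqref{reg}, it follows that $E_\eps=E_{\mu_\eps}$ for some $\mu_\eps\in\Ps$, and $\mu_\eps\to\mu$ weakly as $\eps\downarrow0$. For $\theta=0$ we have $\mu_\eps=\mu^{(i\eps)}$.

\begin{prop}\label{positive}
For every $z\in\Cp$,
\[
\lim_{\eps\downarrow0}\omega_{\mu_\eps}(z)=\frac{\omega_\mu(z)}{1+\theta e^{2\pi ig(z)/|b|}} .
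\]
\end{prop}
\begin{proof}
Write $F_\eps=\id+E_\eps$. We follow the orbit of $F_\eps$ until its hyperbolic step is small, and then apply \eqref{tail}.

\emph{Step 1: the unperturbed orbit.} Put $L_n(v)=x_n+y_nv$, and note that $y_n\ge1$. As $n\to\infty$, locally uniformly in $v\in\Cp$,
\begin{align}
y_n^{-1}E(L_nv)&\to b, & E'(L_nv)&\to0,\label{a}\\
g(L_nv)-nb&\to v, & y_ng'(L_nv)&\to1,\label{b}\\
L_{n+1}^{-1}L_n(v+b)&\to v.\label{c}
\end{align}
Indeed, the Pick functions $y_n^{-1}E\circ L_n$ converge at $i$ to the real number $b$, and hence converge to $b$ everywhere. The self-maps $g\circ L_n-nb$ of $\Cp$ fix $i$ and satisfy $(g\circ L_n-nb)\circ g_n=g$. Since $g_n\to g$ and $g$ is not constant, every limit of these maps is the identity. The statements on derivatives follow by differentiation. Finally \eqref{c} holds because $y_{n+1}/y_n\to1$ and $(x_{n+1}-x_n)/y_n\to b$.

\emph{Step 2: the time scale.} Put
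\[
c_n=\frac{1+b^2y_n^2}{y_n},\qquad\eta_n=\eps c_n,\qquad\tau_n=\sum_{k<n}\eta_k .
\]
Fix a large number $M$, and let $T=T(\eps)$ be the first $n$ with $\tau_n\ge M$. It is finite because $c_n\ge2|b|$. From $c_{n+1}/c_n\to1$ we get $c_n/\sum_{k<n}c_k\to0$. For $1\le n<T$ we have $\eta_n\le Mc_n/\sum_{k<n}c_k$, while $\eta_n\to0$ as $\eps\downarrow0$ for each fixed $n$. Also $\eta_T=O(\eta_{T-1})$. Hence
\[
\max_{n\le T}\eta_n\to0,\qquad\tau_T\to M\qquad(\eps\downarrow0).
\]
Fix a closed disc $Q\subset\Cp$ centred at $z$. Choose $N=N(\eps)\to\infty$ so slowly that $\tau_N\to0$ and $L_N^{-1}\circ F_\eps^N\to g$ uniformly on $Q$. Below, $o(1)$ refers to $\eps\downarrow0$. It is uniform in $N\le n\le T$, in $\xi\in Q$, and in $v$ in any fixed compact subset of $\Cp$.

\emph{Step 3: one step of $F_\eps$.} Let $\zeta=L_nv$, $a=E(\zeta+i\eps)$ and $u=u_\eps(\zeta)$. Then
\[
E_\eps(\zeta)-E(\zeta)=a-E(\zeta)+\frac{u(1+a^2)}{1-ua} .
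\]
By \eqref{a}, $a-E(\zeta)=o(\eps)$ and $a=by_n(1+o(1))$. By \eqref{b} and the periodicity of $V$, $u=\eps(V(v)+o(1))$. Also $ua=O(\eps y_n)=O(\eta_n)=o(1)$. Since $y_n\eta_n=\eps(1+b^2y_n^2)$, we obtain
\begin{equation}\label{pert}
E_\eps(\zeta)-E(\zeta)=y_n\eta_n(V(v)+o(1)).
\end{equation}
In particular both $F(\zeta)$ and $F_\eps(\zeta)$ are of the form $L_n(v+b+o(1))$. From \eqref{c}, and from \eqref{b} and $g\circ F=g+b$, we get
\begin{align}
L_{n+1}^{-1}F_\eps(L_nv)&=v+o(1),\label{d}\\
g(F_\eps(L_nv))-g(L_nv)-b&=\eta_n(V(v)+o(1)).\label{e}
\end{align}

\emph{Step 4: the perturbed orbit.} Let $\Phi_t$ be the flow of $V$ on $\Cp$. It exists for all $t\ge0$, and $\im\Phi_t\ge t/2$. Let $S\subset\Cp$ be a compact neighbourhood of $\{\Phi_t(g(\xi)):\xi\in Q,\ 0\le t\le M+1\}$. For $\xi\in Q$ put
\[
v_n=L_n^{-1}(F_\eps^n(\xi)),\qquad w_n=g(F_\eps^n(\xi))-nb .
\]
Then $v_N=g(\xi)+o(1)\in S$. Suppose that $v_N,\dots,v_n\in S$ with $n<T$. By \eqref{b} and \eqref{e},
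\[
w_k=v_k+o(1),\qquad w_{k+1}=w_k+\eta_k(V(w_k)+o(1))\qquad(N\le k\le n).
\]
This is an Euler scheme for $\Phi_t$, with mesh $o(1)$ and total time at most $M+1$. Since $V$ is bounded and Lipschitz, the discrete Gronwall inequality gives $w_{n+1}=\Phi_{\tau_{n+1}}(g(\xi))+o(1)$, with an error independent of $n$. By \eqref{d}, $v_{n+1}$ lies in a fixed compact neighbourhood of $S$. Hence \eqref{b} gives $v_{n+1}=w_{n+1}+o(1)\in S$. For small $\eps$ the induction therefore reaches $n=T$, and
\[
L_T^{-1}\circ F_\eps^T\to\Phi_M\circ g\qquad\text{uniformly on }Q .
\]

\emph{Step 5: conclusion.} Put $w=\Phi_M(g(z))$. We have $\Phi_M'=(V\circ\Phi_M)/V$ and $g'=b\,\omega_\mu$. Differentiating the last limit, and using \eqref{a} and \eqref{pert} with $n=T$, we find
\[
\frac{(F_\eps^T)'(z)}{E_\eps(F_\eps^T(z))}\to\frac{V(w)}{V(g(z))}\,\omega_\mu(z),\qquad
d(F_\eps^T(z),F_\eps^{T+1}(z))\to d(w,w+b)\le\frac{2|b|}M .
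\]
By \eqref{tail} applied to $\mu_\eps$ with $m=T$, every cluster value of $\omega_{\mu_\eps}(z)$ is within $O(1/M)$ of $V(w)\omega_\mu(z)/V(g(z))$. As $M\to\infty$ we have $\im w\to\infty$ and $V(w)\to i$. This proves the claim.
\end{proof}

Proposition \ref{zero}, and Proposition \ref{positive} with $\theta=0$, give (T4) for every $\mu\in\Ps$. Combining this with Theorem \ref{unique} and Section \ref{sec:exist}, we arrive at the main theorem.

\begin{thm}\label{main}
For each $z\in\Cp$ there is exactly one generalized cumulant transform at $z$. It is $\mu\mapsto R_\mu(z)$.
\end{thm}

Proposition \ref{zero}, and Proposition \ref{positive} with $\theta=\frac12$, also settle the question of continuity.

\begin{thm}\label{cont}
Let $\mu\in\Ps$. Then $R_{\mu_j}\to R_\mu$ pointwise on $\Cp$ for every sequence $\mu_j\to\mu$ in $\Ps$ if and only if $b(\mu)=0$.
\end{thm}

\begin{rem}\label{sharp}
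(1) No weakly continuous map on $\Ps$ satisfies (T1)--(T3). Such a map would satisfy (T4), and so would equal $\mu\mapsto R_\mu(z)$. But $R_{\delta_1}=1$, and Proposition \ref{positive} shows that this map is discontinuous at $\delta_1$.

(2) Axioms (T1)--(T3) alone do not give uniqueness. Let $\beta=\frac12(\delta_{-1}+\delta_1)$, so that $F_\beta(z)=z-1/z$. Put $K(\beta^{\rhd k})=kc$ for $k\ge1$, with an arbitrary $c\in\C\setminus\{0\}$, and put $K(\mu)=R_\mu(z)$ for all other $\mu$.

If $\mu\rhd\mu=\beta^{\rhd k}$, then $F_\mu$ is a proper self-map of $\Cp$ whose degree has square $2^k$. So $k$ is even, and $\mu=\beta^{\rhd k/2}$ by Proposition \ref{ext} and Theorem \ref{ID}(1) below. Thus (T1) holds. Axiom (T2) holds because $\im F_\beta^k(i)\ge2$. For (T3), it suffices to see that a holomorphic family through $\beta^{\rhd k}$ is constant. Harnack's inequality in $u$ gives $\im E_{\mu_u}\le C_u\im E_{\beta^{\rhd k}}$ on $\Cp$. So $E_{\mu_u}$ is a real constant plus simple fractions with real residues at the poles of $E_{\beta^{\rhd k}}$. These real coefficients are holomorphic in $u$, hence constant.
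\end{rem}

\section{Infinite divisibility and moments}\label{sec:mom}
We now compare $R_\mu$ with the two objects that it extends. Part (2) of the next theorem is a form of the usual criterion for embedding a self-map in a flow; compare \cite{CDG1}.

\begin{thm}\label{ID}
{\rm(1)} The function $R_\mu$ determines $\mu\in\Ps$.

{\rm(2)} A measure $\mu\in\Ps$ is infinitely divisible if and only if $-R_\mu$ is a Pick function. In that case $-R_\mu$ is its generator.
\end{thm}
\begin{proof}
(1) The function $R_\mu$ determines $h$ up to an additive constant. For large $y$, Lemma \ref{koebe} shows that $F_\mu(iy)$ is the only $\zeta\in B(iy,1)$ with $h(\zeta)=h(iy)+1$.

(2) Necessity and the last assertion follow from Lemma \ref{onID}. Conversely, let $A=-R_\mu$ be a Pick function. Then $A(iy)=o(y)$ by \eqref{first}, so $A$ is the generator of some $\nu\in\Ps$. Lemma \ref{onID} gives $R_\nu=R_\mu$, and $\nu=\mu$ by (1).
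\end{proof}

\begin{thm}\label{expansion}
Let $\mu\in\Ps$ and $n\geq1$. If $\int|x|^n\mu(dx)<\infty$, then
\begin{equation}\label{exp}
R_\mu(z)=\sum_{k=1}^nr_k(\mu)z^{1-k}+o(|z|^{1-n})\qquad\text{as }z\to\infty\text{ nontangentially}.
\end{equation}
Conversely, if $n$ is even and $R_\mu$ has such an expansion with some real coefficients, then $\int x^n\mu(dx)<\infty$.
\end{thm}
\begin{proof}
All estimates are understood to hold in every nontangential cone. Let $P$ be the sum in \eqref{exp} and $\varphi_t$ the flow of $-P$. The moment assumption gives $G_\mu(z)=\sum_{j\le n}m_jz^{-j-1}+o(|z|^{-n-1})$. So by \eqref{flow},
\begin{equation}\label{close}
F(z)-\varphi_1(z)=o(|z|^{1-n}).
\end{equation}
For $n=1$ the claim follows from \eqref{first}. Let $n\ge2$. Since $\mu\ne\delta_0$, we have $P(z)\sim cz^{-p}$ with $c\ne0$ and $p\in\{0,1\}$. Then $E\sim-P$ by \eqref{close}, and $\omega\sim-1/P$ by \eqref{first}.

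Put $f=\omega+1/P$. Since $\int_z^{F(z)}\omega\,d\zeta=1$ and $\int_z^{\varphi_1(z)}d\zeta/P=-1$, we have
\[
\frac1{E(z)}\int_z^{F(z)}f(\zeta)\,d\zeta=\frac1{E(z)}\int_{\varphi_1(z)}^{F(z)}\frac{d\zeta}{P(\zeta)}=o(|z|^{1-n+2p}).
\]
The left side is the mean of $f$ over a segment of bounded length. If $f=O(|z|^\alpha)$, then $f'=O(|z|^{\alpha-1})$ by Cauchy's estimate, and hence
\[
f=o(|z|^{1-n+2p})+O(|z|^{\alpha-1}).
\]
Starting from $\alpha=p$ and repeating this finitely many times, we get $f=o(|z|^{1-n+2p})$. Therefore $R_\mu-P=-Pf/\omega=o(|z|^{1-n})$.

For the converse, let $P$ be the given finite sum, $\varphi_t$ the flow of $-P$, and $\psi_t$ the flow of $-R_\mu$. For large $y$ and $0\le t\le1$, the point $\psi_t(iy)$ stays at bounded Euclidean distance from $iy$, and $h(\psi_1(iy))=h(iy)+1$. So $\psi_1(iy)=F(iy)$ by Lemma \ref{koebe}. Gronwall's inequality now gives \eqref{close} for $z=iy$. Thus $G_\mu(iy)$ has an expansion in powers of $1/(iy)$ with real coefficients and error $o(y^{-n-1})$. For even $n$ this implies $\int x^n\mu(dx)<\infty$, by the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akh}.
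\end{proof}

Comparing coefficients in Proposition \ref{ext}, we recover the extensivity and homogeneity of the $r_n$. When the cumulant series converges, its sum is the transform.

\begin{prop}\label{conv}
Let $\mu\in\Ps$ have moments of all orders, and suppose that $A(z)=-\sum_{n\geq1}r_nz^{1-n}$ converges near $\infty$. Then $\mu$ has compact support, $F_\mu$ coincides near $\infty$ with the time-one map of $A$, and $R_\mu=-A$ near $\infty$ in $\Cp$.
\end{prop}
\begin{proof}
By \eqref{flow} the moments of $\mu$ are the Laurent coefficients of $1/\varphi_1$. This gives the first two assertions. It follows that $A\circ F=F'A$ near $\infty$, and that $E(z)/A(z)\to1$ as $z\to\infty$. If $\im z$ is large, the whole orbit of $z$ stays near $\infty$. It tends to $\infty$, since its imaginary part does not decrease and $h(F^n(z))=h(z)+n$. Hence $\omega_n(z)A(z)=A(F^n(z))/E(F^n(z))\to1$.
\end{proof}

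\begin{rem}
For the Bernoulli law $\beta$ we have $F_\beta'(i)=0$. By $(\omega\circ F)F'=\omega$, the function $R_\beta$ has a pole at $i$ and at all its iterated preimages. These accumulate at the parabolic fixed point $\infty$, which lies in the Julia set of $z-1/z$. So $R_\beta$ has infinitely many poles and the cumulant series of $\beta$ diverges. Such divergence is a familiar feature of iterative logarithms \cite{Ec}.
\end{rem}

\section{A Marcinkiewicz theorem}\label{sec:marc}
The next theorem assumes no positivity of the cumulants and no divisibility of the measure.

\begin{thm}\label{marc}
Let $\mu$ have moments of all orders. Suppose that $\sum_{n\ge1}r_nz^{1-n}$ converges near $\infty$ and continues holomorphically to $\Ch\setminus\{x_0\}$ for some $x_0\in\R$. Then $\mu$ is infinitely divisible and
\[
\sum_{n\ge1}r_nz^{1-n}=r_1+\frac{r_2}{z-x_0}.
\]
In particular, $|r_n|^{1/n}\to0$ implies $r_n=0$ for all $n\ge3$. If in addition $\mu$ has mean zero, then it is $\delta_0$ or a centred arcsine law.
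\end{thm}
\begin{proof}
We may assume that $\mu\ne\delta_0$. Let $-A$ be the continuation of the series. By Proposition \ref{conv} and the identity theorem, $A\omega=1$ on $\Cp$. So $h$ is locally injective, and $A\circ F=F'A$ on $\Cp$.

The vector field $A\,\partial_z$ is holomorphic on $\Ch\setminus\{x_0\}$, vanishes at $\infty$, and is tangent to $\R\setminus\{x_0\}$. Let $\varphi_t$ be its local flow. By a trajectory we mean a maximal solution of $\gamma'=A(\gamma)$ starting in $\Cp$. A trajectory stays in $\Cp$ and satisfies $\frac d{dt}h(\gamma(t))=1$. If its interval of definition has a finite endpoint $T$, then $\gamma(t)\to x_0$ as $t\to T$, and $h(\gamma(t))$ has a finite limit.

\emph{Step 1: this limit is the same number $c$ for all finite endpoints of all trajectories.} Take such an endpoint $T$, with limit $c$, and a time $t_0$ in the interval of definition with $|t_0-T|<1$. For large $n$ the point $\zeta_n=F^n(\gamma(t_0))$ is so close to $\infty$ that $\varphi_t(\zeta_n)$ exists for $|t|\le1$. Since $F^n\circ\gamma$ solves the same differential equation as $\gamma$,
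\[
F^n(\gamma(t))=\varphi_{t-t_0}(\zeta_n)\to\varphi_{T-t_0}(\zeta_n)=:p_n\in\Cp\qquad(t\to T),
\]
and $h(p_n)=c+n$. By Lindel\"of's theorem, the self-map $F^n$ of $\Cp$ has at most one asymptotic value at $x_0$. So for large $n$ any two endpoints give the same $p_n$, and hence the same $c$.

In particular no trajectory has two finite endpoints, because $h(\gamma(t))-t$ is constant.

\emph{Step 2: every trajectory exists for all positive times.} Suppose not. Let $X$ be the closed subset of $\Cp$ on which $\varphi_1$ is not defined. By Step 1, $X$ is the union of the arcs $\gamma([T-1,T))$ over the trajectories $\gamma$ defined on an interval $(-\infty,T)$ with $T<\infty$. The function $h$ maps each of these arcs bijectively onto the horizontal segment $[c-1,c)$.

We claim that $\Cp\setminus X$ is connected. Use $h$ as a local coordinate at a point of $X$. In a small disc of this coordinate, $X$ is contained in the horizontal diameter, which is a piece of a single trajectory. There $X$ is the whole diameter, or half of it if the point is $\gamma(T-1)$. Along each arc, the component of $\Cp\setminus X$ adjacent from above is therefore locally constant, and so is the component adjacent from below. At $\gamma(T-1)$ the two coincide. Hence every point of $\Cp$ has a neighbourhood which meets exactly one component of $\Cp\setminus X$. Since $\Cp$ is connected, the claim follows.

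The map $\varphi_1$ is holomorphic on $\Cp\setminus X$ and equals $F$ near $\infty$. So it equals $F$ on all of $\Cp\setminus X$. For a trajectory as above, this gives $F(\gamma(t))=\gamma(t+1)$ for $t<T-1$. Letting $t\uparrow T-1$, we get $F(\gamma(T-1))=x_0\notin\Cp$, a contradiction.

\emph{Step 3.} Each $\varphi_t$, $t\ge0$, is now a self-map of $\Cp$ with $\varphi_t(z)/z\to1$ at $\infty$. Hence $\im\varphi_t(z)\ge\im z$, and $A$ is a Pick function. So $\mu$ is infinitely divisible by Theorem \ref{ID}. Since $A$ is holomorphic and real on $\R\setminus\{x_0\}$ and finite at $\infty$, its Nevanlinna representation consists of a constant and a simple fraction at $x_0$. This is the asserted formula.

If $|r_n|^{1/n}\to0$, the hypothesis holds with $x_0=0$. If also $r_1=0$, then $F_\mu(z)=\sqrt{z^2-2r_2}$, which belongs to the centred arcsine law of variance $r_2$.
\end{proof}

The theorem fails as soon as a second singular point is allowed, even for rational series.

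\begin{prop}\label{example}
For every $t\ge27/4$ there is a compactly supported probability measure $\mu$ whose cumulant series converges near $\infty$ to
\[
R_\mu(z)=\frac{t\,(z-1)^2}{z^2(2z-3)} .
\]
This measure is not infinitely divisible.
\end{prop}
\begin{proof}
Put $f(z)=z^3/(1-z)$, so that the displayed function is $-t/f'$. The equation $f(\zeta)=w$ is $\zeta^3+w\zeta-w=0$, with discriminant $-w^2(4w+27)$. For real $w$ it has nonreal roots only if $w>-27/4$. Hence $f+t$ maps $\Cp$ into $\Omega=\C\setminus(-\infty,0]$.

On the simply connected domain $\Omega$ the three roots are distinct holomorphic functions of $w$. Let $\Psi$ be the one which lies in $\Cp$ for $w>0$. It is never real, since a real root forces $w$ to be real. So $\Psi(\Omega)\subset\Cp$. Moreover $\Psi(w)\sim i\sqrt w$ as $w\to\infty$ in $\re w>0$, because the roots are asymptotic to $1$ and $\pm i\sqrt w$.

Thus $F=\Psi\circ(f+t)$ is a self-map of $\Cp$. Since $f(iy)\sim y^2$, we have $F(iy)\sim iy$, so $F=F_\mu$ for a probability measure $\mu$. The time-one map $\varphi_1$ of the vector field $t/f'$ near $\infty$ also satisfies $f\circ\varphi_1=f+t$ and $\varphi_1(iy)\sim iy$. Hence $F=\varphi_1$ near $\infty$, and $\mu$ has compact support. By \eqref{flow} and Proposition \ref{conv}, the cumulant series and $R_\mu$ both equal $-t/f'$. A Pick function cannot have a double pole at $0$, so $\mu$ is not infinitely divisible by Theorem \ref{ID}.
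\end{proof}

\end{document}
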